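# Coherent Averaging at the Ultimate Precision Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that coherent averaging can approach the best sensitivity allowed by unitary quantum mechanics, including the prefactor, without any pulse sequence. A product state of $N$ probe qubits with polarization $p>0$ interacts with one bus qubit through an explicit, time-independent two-body Hamiltonian. Only the bus is measured. For any $\eta<1$ the couplings can be chosen, independently of $N$ and of the temperature, so that the Fisher information for the level spacing of the probes is asymptotically $\eta^2p^2N^2t^2$. No unitary control and no global measurement can exceed $p^2N^2t^2$ at leading order. For couplings of strength $g$, the remaining loss is a dead time of order $1/g$, which we prove unavoidable. We also prove that static couplings of pure dephasing type cannot exceed $5/9$ of the limit.

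## I. Introduction

Independent probes that precess for a time $t$ carry a quantum Fisher information (QFI) of at most $Nt^2$ about their frequency. Entanglement raises this to the Heisenberg limit (HL) $N^2t^2$ [1], and no auxiliary system or control Hamiltonian raises it further [2]. The usual route to this limit has three stages: entangle the probes, let them precess, and disentangle them for readout. Coherent averaging [3,4] replaces these stages by one fixed interaction with a common quantum bus.

Fraïsse and Braun [4] studied this scheme with perturbation theory, numerics and a solvable dephasing model. They found $N^2$ scaling for the level spacing $\omega_1$ of pure probes when the entire system is measured. With access to the bus alone, or with thermal probes, their examples gave that scaling only for the interaction strength.

Later work improved on this. Ding *et al.* [5] obtained $(4/\pi^2)N^2t^2$ from the bus alone by measuring at a suitable time; see also [6,7]. Puig *et al.* [8] asked how closely static two-body interactions can approach the HL from a product state, and proved $N^2t^2/4$ for a central spin model. Chen and Jing [9] found quadratic scaling for mixed states of a collective spin coupled to a qubit. They reach the full value $N^2$ for a rotation applied after a separate entangling stage, and they also treat a weak field that is present throughout.

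Probes with polarization $p<1$ are known to give $N^2$ scaling when pulses or gates are available [10–12]. Fiderer, Fraïsse and Braun [13] solved the optimization over all unitary preparations and controls. For thermal qubits their optimum is $p^2N^2t^2$ at leading order. We call this value the *ultimate limit*.

Here we show that the restrictions of coherent averaging cost asymptotically nothing. Firstly, we construct a static star Hamiltonian that comes arbitrarily close to the ultimate limit. Secondly, we prove that one Pauli measurement on the bus extracts this information, at every finite temperature. Thirdly, we prove upper bounds showing that the required coupling strength is of optimal order and that pure dephasing couplings cannot do the same. All results are analytical and concern noiseless evolution.

## II. Models and methodology

### A. Model

Let $\mathbf J=\frac12\sum_{i=1}^N\boldsymbol\sigma^{(i)}$ be the collective spin of the probes, and let $\boldsymbol\sigma=(X,Y,Z)$ be the Pauli matrices of the bus. We set $\hbar=1$. Choose a frequency $\Omega>0$ and a number $0<\eta<1$, and define

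$$
a=\frac{1+\eta^2}{1-\eta^2},\qquad b=\frac{2\eta}{1-\eta^2},\qquad \kappa=\sqrt{\frac{2a^2}{2a^2+b^2}} . \tag{1}
$$

Then $a^2-b^2=1$ and $(a-1)/b=\eta$. The Hamiltonian is

$$
H=\theta J_z+x\,(J_xX+J_zZ)+\Omega\Big[a\big(J_y+\tfrac12Y\big)+b\,J_yZ+\kappa\big(J_yY+\tfrac12\big)\Big]. \tag{2}
$$

Here $\theta=\omega_1-\bar\omega$ is the difference between the level spacing and a prior estimate $\bar\omega$, which is subtracted by a static field. This is the usual setting of local estimation [8,13]. We write the exchange strength as $x=\Omega+\xi$, with working point $\xi=0$.

The probes do not interact with each other, and no coefficient in (2) depends on $N$. The bus is read out at one of the times

$$
t=2\pi n/\Omega,\qquad n=1,2,\dots \tag{3}
$$

### B. Initial state

We start from

$$
\rho_0=\Big(\frac{1+p\,\hat{\mathbf r}\cdot\boldsymbol\sigma}{2}\Big)^{\otimes N}\otimes|{+y}\rangle\langle{+y}|,\qquad 0<p\le1, \tag{4}
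$$

where $Y|{+y}\rangle=|{+y}\rangle$. We choose the axes so that the unit vector $\hat{\mathbf r}$ lies in the $xz$ plane. Thus (4) covers every state of identically prepared, uncorrelated probes except the fully mixed one. We denote a purification of $\rho_0$ by $\Psi$.

### C. Quantum parameter estimation theory

Let $I_\theta$ be the QFI of the whole system and $I^{(0)}_\theta$ that of the bus. Measuring a bus observable $A$ gives the uncertainty per run $\delta^A_\theta=\Delta A/|\partial_\theta\langle A\rangle|$, where $\Delta$ denotes the standard deviation. The quantum Cramér–Rao bound [14] and monotonicity under partial traces give

$$
(\delta_\theta^A)^{-2}\le I_\theta^{(0)}\le I_\theta\le4\,\|\partial_\theta e^{-iHt}\Psi\|^2 . \tag{5}
$$

For any Hamiltonian $\theta J_z+H_c(t')$ with $H_c$ independent of $\theta$, one also has [2]

$$
I_\theta\le4(\Delta G)^2,\qquad G=\int_0^tJ_z(t')\,dt', \tag{6}
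$$

where $J_z(t')$ is the Heisenberg-picture operator. Since $\Delta$ obeys the triangle inequality,

$$
\sqrt{I_\theta}\le2\int_0^t\Delta J_z(t')\,dt' . \tag{7}
$$

### D. Expansion at large spin

The following picture motivates (2). The proof is in the appendices.

The exchange term splits the bus levels by about $pN\Omega$. The bus therefore stays parallel ($\nu=+1$) or antiparallel ($\nu=-1$) to the collective spin, and the state (4) populates both branches equally. If the spin lies in the $xz$ plane at an angle $\varphi$ to the $z$ axis, then $Z\approx\nu\cos\varphi$. The terms in (2) containing $J_y$ turn the spin at the rate

$$
\dot\varphi=\Omega\, w_\nu(\varphi),\qquad w_\nu(\varphi)=a+\nu b\cos\varphi>0 .
$$

From (1) we obtain the exact integrals

$$
\int_0^{2\pi}\frac{d\varphi}{w_\nu}=2\pi,\qquad \int_0^{2\pi}\frac{\cos\varphi\,d\varphi}{w_\nu}=-2\pi\nu\eta . \tag{8}
$$

Both branches complete a turn in the time $2\pi/\Omega$. One spends most of that time near $-z$ and the other near $+z$, so they acquire a relative phase $\eta pN\theta t$.

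The idea of two paths that are steered by the bus and then rejoin is already present in [5,11]. The new ingredient is the strongly nonuniform motion under a static Hamiltonian. Full interference requires two further conditions:

- The wave packets must return undeformed. This fixes $\kappa$.
- The dynamical phase must be the same in all sectors of total spin that a mixed state occupies. This is ensured by $x=\Omega$.

## III. Results

### A. Global QFI

We first establish what can be achieved with arbitrary measurements. In this subsection the probes start as in (4), but the bus has any finite dimension $d$ and any initial state uncorrelated with them.

#### 1. Arbitrary control

*For every control Hamiltonian $H_c(t')$ acting on probes and bus,*

$$
I_\theta\le t^2\big[p^2N^2+2N\ln\big(d(N+1)\big)\big]. \tag{9}
$$

The leading term is that of [13]. We give a short derivation that includes the bus. Let

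$$
s(y)=\ln2-\sum_{k\ge1}\frac{y^{2k}}{2k(2k-1)}
$$

be the entropy of a qubit with polarization $y$. As a function of $y^2$, it is concave with slope at most $-1/2$.

The total entropy is at least $Ns(p)$ at all times. Dephasing with respect to the $N+1$ eigenspaces of $J_z$ cannot lower it, and the eigenspace $J_z=m$ has dimension at most $d\,e^{Ns(2m/N)}$. With $y^2=4\langle J_z(t')^2\rangle/N^2$, Jensen's inequality gives

$$
Ns(p)\le\ln\big(d(N+1)\big)+Ns(y).
$$

If $y^2>p^2$, then $s(p)-s(y)\ge(y^2-p^2)/2$. Hence, in all cases,

$$
4\langle J_z(t')^2\rangle\le p^2N^2+2N\ln\big(d(N+1)\big). \tag{10}
$$

Inserting this in (7) proves (9).

#### 2. Bounded couplings

Let $H_c=\sum_ih_i(t')+H_R(t')$, where $h_i$ acts on probe $i$ and the bus, $\|h_i\|\le g$, and $H_R$ is an arbitrary bus Hamiltonian. *For fixed $t\ge p/(2g)$ and $\ln d=o(N)$,*

$$
\limsup_{N\to\infty}\frac{\sqrt{I_\theta}}{pN}\le t-\frac{p}{4g}. \tag{11}
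$$

This is a speed limit in the spirit of [15]. Since $\|[H_c,J_z]\|\le Ng$, we have $\Delta J_z(t')\le\sqrt N/2+Ngt'$. Together with (7) and (10), this gives

$$
\limsup_{N\to\infty}\frac{\sqrt{I_\theta}}{N}\le\int_0^t\min(2gt',p)\,dt'=pt-\frac{p^2}{4g}.
$$

#### 3. Static dephasing couplings

Let $H_c=\sum_k\big(E_k+\sum_ih_{ik}\big)\otimes|k\rangle\langle k|$ be time independent, where the $|k\rangle$ form an orthonormal basis of the bus and $h_{ik}$ acts on probe $i$. This class contains the $ZZZZ$ model of [4] and the solvable central spin couplings of [5,8]. *For all coupling strengths and all times,*

$$
I_\theta\le\tfrac59\,p^2N^2t^2+Nt^2 . \tag{12}
$$

Given $k$, each probe precesses uniformly through some total angle $2\alpha\ge0$. Its time-averaged rotation matrix $T_{ik}$ is normal, with eigenvalues $1$ and $Se^{\pm i\alpha}$, where $S=\sin\alpha/\alpha$.

We use the Cusa–Huygens inequality $\cos\alpha\ge3S-2$. It holds for all $\alpha\geq 0$, because $\alpha-3\sin\alpha/(2+\cos\alpha)$ has derivative $(1-\cos\alpha)^2/(2+\cos\alpha)^2$. For $S\ge0$ it gives

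$$
\big|Se^{i\alpha}-\tfrac13\big|^2=S^2-\tfrac23S\cos\alpha+\tfrac19\le\tfrac59-\big(S-\tfrac23\big)^2 .
$$

For $S<0$ we have $|S|\le1/\pi$, and the left side is below $4/9$. Hence $\|T_{ik}-\frac13\|\le\sqrt5/3$.

The generator $G$ is diagonal in $k$. Its conditional variance is at most $Nt^2/4$. Its conditional mean $\frac{pt}2\sum_i(T_{ik}\hat{\mathbf r})_z$ differs from $c=pNt\,\hat r_z/6$ by at most $\sqrt5\,pNt/6$. Thus $I_\theta\le4\langle(G-c)^2\rangle$ gives (12).

### B. Local QFI and bus observable

We return to the model (2) with the state (4). Our central result describes the full state at the readout times.

*There is a constant $C$, depending only on $\eta$ and $p$, such that for all $N$, $\theta$, $\xi$ and all times (3),*

$$
\Big\|e^{-iHt}\Psi-e^{iu\,\hat{\mathbf r}\cdot\boldsymbol\sigma/2}\,\Psi\Big\|\le Cn\left(\frac1{\sqrt N}+\sqrt N\,\frac{|\theta|+|\xi|}{\Omega}\right),\qquad u=pNt\,(\eta\theta-\xi). \tag{13}
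$$

The proof is given in Appendices A–C. When the right side is small, the probes return to their initial state and the bus is rotated by an angle proportional to $N$.

#### 1. Estimation of $\omega_1$

Set $\xi=0$ and $A=(\hat{\mathbf y}\times\hat{\mathbf r})\cdot\boldsymbol\sigma$. *Let $N\to\infty$ with $\eta$, $p$ and $u$ fixed, and with $n$ fixed or $n=o(\sqrt N)$. If $\cos u\neq0$, and in particular at $\theta=0$, then*

$$
\boxed{\;(\delta^A_{\omega_1})^{-2}\sim I^{(0)}_{\omega_1}\sim I_{\omega_1}\sim\eta^2p^2N^2t^2\;} \tag{14}
$$

*where $\sim$ means that the ratio tends to one. If $\sin u\ne0$, the same holds with $A$ replaced by $Y$.*

To prove this we must differentiate (13). Let $F(u)$ be the vector inside the norm. Since $n\sqrt N|\theta|/\Omega=|u|/(2\pi\eta p\sqrt N)$, on any bounded interval of $u$ we have

$$
\|F\|\le\epsilon_N:=C'n/\sqrt N\to0 .
$$

Moreover, $\|\partial_\theta^2e^{-iHt}\|\le(Nt/2)^2$ implies $\|F''\|\le c_2:=(2\eta p)^{-2}+\frac14$. Taylor's formula with step $\sqrt{\epsilon_N}$ then gives

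$$
\|F'\|\le(2+c_2/2)\sqrt{\epsilon_N}\to0 .
$$

So the exact state and its $u$-derivative both approach those of the rotated state. In the rotated state $\langle A\rangle=\sin u$ and $\langle Y\rangle=\cos u$, and the derivative has norm $1/2$. Since $A^2=Y^2=1$, the first and last members of (5) are both asymptotic to $(\partial u/\partial\theta)^2=\eta^2p^2N^2t^2$. This proves (14).

Comparison with (9) shows that one Pauli measurement achieves the fraction $\eta^2$ of the ultimate limit. If $\eta\to1$ sufficiently slowly with $N$, this fraction tends to one.

| Static scheme | Probes | Measured system | Fraction of $p^2N^2t^2$ |
|---|---|---|---|
| Central spin model of [8] | pure | optimal measurement | $1/4$ |
| Central spin model of [5] | pure | bus | $4/\pi^2$ |
| Any dephasing coupling, Eq. (12) | any $p>0$ | entire system | at most $5/9$ |
| Model (2) | any $p>0$ | bus | $\eta^2$, for any $\eta<1$ |

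Moderate coupling ratios suffice. The choice $\eta=3/4$, for which $a=25/7$ and $b=24/7$, already beats every static dephasing scheme.

Puig *et al.* [8] expected $1/4$ to be optimal for static control when the initial state is an eigenstate of the signal. For $p=1$ and $\hat{\mathbf r}=-\hat{\mathbf z}$, our initial state is a ground state of the signal. So there is no such barrier at fixed $t$ and large $N$. Their analysis concerns long times at fixed $N$, a limit that we do not address.

#### 2. Required coupling strength

The control term of (2) that acts on one probe and the bus has norm at most

$$
\frac\Omega2(a+b+3)=\Omega\Big(\frac1{1-\eta}+1\Big).
$$

Given $g$ and $t$ with $gt>4\pi$, choose $\Omega=2\pi/t$ and $\eta=1-4\pi/(gt)$. This norm is then at most $g$, and (14) becomes

$$
\lim_{N\to\infty}\frac{1}{pN\,\delta^A_{\omega_1}}=t-\frac{4\pi}{g}. \tag{15}
$$

The scheme thus performs as an ideal sensor with dead time $4\pi/g$, however long the measurement lasts. By (11), every star with the same bound on its couplings has a dead time of at least $p/(4g)$, even with time-dependent control and global readout. At fixed polarization, the order $1/g$ is therefore optimal.

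#### 3. Estimation of $x$

The argument leading to (14) also applies to $\xi$ at $\theta=0$, because $\|J_xX+J_zZ\|\le N$. It gives

$$
(\delta_x^A)^{-2}\sim I_x^{(0)}\sim p^2N^2t^2
$$

for every state (4). The fringe depends only on the combination $\eta\theta-\xi$. To estimate one of the two parameters, the other must therefore be known to the target accuracy.

### C. Thermal probes

Probes that have equilibrated at inverse temperature $\beta$ before $H$ is switched on have $\hat{\mathbf r}=-\hat{\mathbf z}$ and $p=\tanh(\beta\omega_1/2)$. Measuring $X$ on the bus then gives

$$
\delta^X_{\omega_1}\sim\frac{1}{\eta\,Nt\,\tanh(\beta\omega_1/2)} . \tag{16}
$$

The Hamiltonian, the bus state, the readout time and the observable are the same at all temperatures. The Gibbs state itself depends on $\omega_1$, but this adds only a vector of norm $O(\sqrt N)$ to the derivative of its product purification. It does not affect (16).

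The proof of (13) uses only that $\mathbf J$ is a sum of independent, bounded angular momenta. Hence (14) also holds for probes of any fixed spin $\mathbf s$, with $p\hat{\mathbf r}=2\langle\mathbf s\rangle$. As $\eta\to1$, it matches the optimum $4N^2t^2\langle s_z\rangle^2$ found for thermal spins in [13].

## IV. Summary

A static interaction with one bus qubit converts a small shift of the probe frequency into an $N$-fold amplified rotation of the bus. Measuring the bus comes arbitrarily close to the best sensitivity of any unitary protocol, for pure and thermal product states alike. The remaining dead time has the optimal order in the coupling strength. Static dephasing couplings cannot achieve this.

The result is asymptotic. We have not computed the constant in (13), and we do not claim that it is uniform as $\eta\to1$ or $p\to0$. We assumed identical couplings, a pure bus, accurate timing and no decoherence. How much of the advantage survives without these assumptions remains open.

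## V. Appendices

We set $\Omega=1$ throughout.

### A. Phase representation of one spin sector

The Hamiltonian conserves $\mathbf J^2$. Fix a sector of spin $j$ with $\ell=j+\frac12\ge1$. We use Villain's phase representation [16].

Let $J_y|m\rangle=m|m\rangle$, $J_\pm=J_z\pm iJ_x$ and $R(y)=\sqrt{\max(\ell^2-y^2,0)}$. Then $J_+|m\rangle=R(m+\frac12)|m+1\rangle$. We use these formulas for all $m\in j+\mathbb Z$. Since $R(\pm\ell)=0$, the physical states decouple from the added ones. The extended $H$ is self-adjoint, being a direct sum of Hermitian $2\times2$ blocks plus a bounded operator.

Identify $|m\rangle\otimes|{\pm y}\rangle$ with $e^{i(m\pm1/2)\varphi}\,\mathbf e_\pm$. Choose the phases so that $\sigma_+=(Z+iX)/2$ maps $|{-y}\rangle$ to $|{+y}\rangle$. States become two-component functions with

$$
f(\varphi+2\pi)=e^{2\pi i\ell}f(\varphi),\qquad M:=J_y+\tfrac12Y=-i\partial_\varphi . \tag{17}
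$$

Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices in the basis $\mathbf e_\pm$. Using $J_xX+J_zZ=J_+\sigma_-+J_-\sigma_+$, we find

$$
\begin{aligned}
B:=J_xX+J_zZ&=R(M)\tau_1, & J_yY+\tfrac12&=M\tau_3,\\
Z&=\tau_1\cos\varphi-\tau_2\sin\varphi, & J_yZ&=\tfrac12\{M,Z\},
\end{aligned} \tag{18}
$$

and $J_+=e^{i\varphi}R(J_y+\frac12)$.

**Orders of magnitude.** For integers $k\ge0$ define

$$
\|f\|_k=\|(1+M^2/\ell)^{k/2}f\|,\qquad \varepsilon=\ell^{-1/2}+(|\theta|+|\xi|)\,\ell^{1/2}.
$$

Until the end of Appendix B we assume $|\theta|+|\xi|\le\ell^{-1/2}$. We write $P=\mathcal O(c)$ if for every $k$ there are $k'$ and $C$, depending only on $k$ and $\eta$, such that $\|Pf\|_k\le Cc\,\|f\|_{k'}$ for all smooth $f$.

These orders multiply under composition. A differential operator of order $r$ with fixed smooth periodic coefficients is $\mathcal O(\ell^{r/2})$.

For all real $y$,

$$
0\le\ell-R(y)\le \frac{y^2}{\ell},\qquad \Big|R(y)-\ell+\frac{y^2}{2\ell}\Big|\le\frac{y^4}{2\ell^3}. \tag{19}
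$$

In particular $J_z=\ell\cos\varphi+\mathcal O(1)$. Inserting (18) and (19) in (2) gives

$$
H=K+V-\frac{M^2}{2\ell}\tau_1+\mathcal O(\varepsilon), \tag{20}
$$

where

$$
\begin{aligned}
K&=(1+\xi)\ell\tau_1+L+\theta\ell\cos\varphi,\\
L&=\tfrac12\{M,\,a+b\tau_1\cos\varphi\},\\
V&=\kappa M\tau_3-\tfrac b2\{M,\sin\varphi\}\tau_2 .
\end{aligned}
$$

The operator $K$ commutes with $\tau_1$, while $V$ anticommutes with it.

**Evolution under $K$.** On the subspace $\tau_1=\nu$, the Schrödinger equation of $K$ is a transport equation. Let $\varphi_t$ solve $\dot\varphi=w_\nu(\varphi)$. Then

$$
(e^{-iKt}f)(\varphi_t)=\sqrt{\frac{w_\nu(\varphi_0)}{w_\nu(\varphi_t)}}\;\exp\Big[-i\nu(1+\xi)\ell t-i\theta\ell\int_0^t\cos\varphi_{t'}\,dt'\Big]f(\varphi_0). \tag{21}
$$

By (8), $\varphi_{2\pi}=\varphi_0+2\pi$, and the integral over one period equals $-2\pi\nu\eta$. The boundary condition (17) contributes a factor $e^{-2\pi i\ell}$, and $(1+\nu)\ell$ is an integer. Therefore, exactly,

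$$
e^{-iKt}=e^{i\lambda\ell\tau_1},\qquad \lambda=t(\eta\theta-\xi),\qquad t=2\pi n . \tag{22}
$$

Differentiating (21) with respect to the angle and using $|\theta\ell|\le\sqrt\ell$ shows that $e^{-iKt}=\mathcal O(1)$ for $0\le t\le2\pi$. By (22), this holds uniformly for all $t$.

### B. Revival in one sector

The second and third terms of (20) are not small. We remove them by two transformations.

**Step 1: decoupling the branches.** This is a Schrieffer–Wolff transformation [17]. Define

$$
W_1=-\tfrac12\tau_1V,\qquad W_2=-\tfrac12\tau_1[L,W_1],\qquad D=1+\frac{W_1}{\ell}+\frac{W_2}{\ell^2}.
$$

Here $W_1=\mathcal O(\ell^{1/2})$ and $W_2=\mathcal O(\ell)$, so $D=1+\mathcal O(\ell^{-1/2})$. Both $V$ and $[L,W_1]$ anticommute with $\tau_1$. Hence

$$
\begin{aligned}
[\ell\tau_1,D]&=-V-[L,W_1]/\ell,\\
[L,D]&=[L,W_1]/\ell+\mathcal O(\varepsilon),\\
[\xi\ell\tau_1+\theta\ell\cos\varphi,D]&=\mathcal O(\varepsilon),\\
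VD&=V+\tau_1V^2/(2\ell)+\mathcal O(\varepsilon).
\end{aligned}
$$

Adding these lines and using (20) gives

$$
HD-DK=\tau_1\frac{V^2-M^2}{2\ell}+\mathcal O(\varepsilon).
$$

Up to a differential operator of first order, $V^2$ equals $(\kappa^2+b^2\sin^2\varphi)M^2$. Define

$$
v(\varphi)=b^2\sin^2\varphi-(1-\kappa^2),\qquad Q=\tau_1\,v(\varphi)\frac{M^2}{2\ell}=\mathcal O(1).
$$

We have shown that

$$
HD=D(K+Q)+\mathcal O(\varepsilon). \tag{23}
$$

**Step 2: removing the dispersion.** The choice of $\kappa$ in (1) means that $1-\kappa^2=b^2/(2a^2+b^2)$. Thus

$$
v=-(1-\kappa^2)\big[1-(2a^2+b^2)\sin^2\varphi\big].
$$

For $\gamma_0=\sin\varphi\,(a\cos\varphi-\nu b)$, direct differentiation and $a^2-b^2=1$ give

$$
w_\nu\gamma_0'-2w_\nu'\gamma_0=1-(2a^2+b^2)\sin^2\varphi .
$$

So the periodic function $\gamma=\frac\nu2(1-\kappa^2)\gamma_0$ satisfies

$$
w_\nu\gamma'-2w_\nu'\gamma=-\nu v/2 . \tag{24}
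$$

On each subspace $\tau_1=\nu$, define the bounded self-adjoint operator

$$
\Gamma=\tfrac12\{\gamma,q(M)\},\qquad q(M)=\min(M^2/\ell,\ \ell).
$$

We first check that $e^{is\Gamma}=\mathcal O(1)$ for $|s|\le1$. The matrix elements $\Gamma_{M'M}$ vanish for $|M'-M|>2$. They are bounded by $C(1+|M|)$, because $q(M)\le|M|$. For $|M'-M|\le2$, the weight $\mu(M)=(1+M^2/\ell)^{k/2}$ satisfies

$$
\Big|\frac{\mu(M')}{\mu(M)}-1\Big|\le \frac{C_k}{1+|M|}.
$$

Hence $\|\mu\Gamma\mu^{-1}-\Gamma\|\le C_k'$ uniformly in $\ell$. The Dyson series then gives $\|\mu e^{is\Gamma}\mu^{-1}\|\le e^{C'_k}$, as required.

Next, $|q(M)-M^2/\ell|\le\ell^{-2}(M^2/\ell)^3$, so

$$
\Gamma=\frac{\{\gamma,M^2\}}{2\ell}+\mathcal O(\ell^{-2}).
$$

On each branch the operators are scalar, so a commutator of differential operators of orders $r$ and $r'$ has order at most $r+r'-1$. This gives $[Q,\Gamma]=\mathcal O(\varepsilon)$ and $[\theta\ell\cos\varphi,\Gamma]=\mathcal O(\varepsilon)$. With (24) it also gives

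$$
i[K,\Gamma]=(w_\nu\gamma'-2w_\nu'\gamma)\frac{M^2}{\ell}+\mathcal O(\varepsilon)=-Q+\mathcal O(\varepsilon).
$$

The estimate on $[Q,\Gamma]$ implies $e^{-is\Gamma}Qe^{is\Gamma}=Q+\mathcal O(\varepsilon)$ for $|s|\le1$. Therefore

$$
e^{-i\Gamma}(K+Q)e^{i\Gamma}=K+\int_0^1e^{-is\Gamma}\,i[K,\Gamma]\,e^{is\Gamma}ds+Q+\mathcal O(\varepsilon)=K+\mathcal O(\varepsilon). \tag{25}
$$

**Step 3: comparing the evolutions.** Put $\tilde D=De^{i\Gamma}$. Equations (23) and (25) give $H\tilde D-\tilde DK=\mathcal O(\varepsilon)$. Since $e^{-iHt}$ is unitary and $e^{-iKt'}=\mathcal O(1)$, Duhamel's formula yields, for some fixed $k$,

$$
\|e^{-iHt}\tilde Df-\tilde De^{-iKt}f\|\le\int_0^t\|(H\tilde D-\tilde DK)e^{-iKt'}f\|\,dt'\le Ct\varepsilon\|f\|_k .
$$

Take $f=e^{-i\Gamma}\psi$ and $t=2\pi n$. By (22), $e^{-iKt}$ then commutes with $\Gamma$, so the left side equals

$$
\|e^{-iHt}D\psi-De^{i\lambda\ell\tau_1}\psi\|.
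$$

Replacing $D$ by $1$ costs $\mathcal O(\ell^{-1/2})$. By (19), replacing $\ell\tau_1$ by the commuting operator $B=R(M)\tau_1$ costs at most $|\lambda|\,\|\psi\|_2\le t\varepsilon\|\psi\|_2$. After enlarging $k$ and $C$, which depend only on $\eta$, we obtain

$$
\|(e^{-iHt}-e^{i\lambda B})\psi\|\le Cn\varepsilon\,\|\psi\|_k . \tag{26}
$$

If $|\theta|+|\xi|>\ell^{-1/2}$, then $\varepsilon>1$ and (26) holds trivially with $C\ge2$. It is therefore valid for all $\theta$ and $\xi$.

### C. Sum over sectors

By summing squares, (26) extends to vectors that carry additional multiplicity and purification indices. We may assume $N\ge4/p$, since otherwise (13) holds after enlarging $C$. Split $\Psi=\Psi_<+\Psi_>$ according to whether $\ell<pN/4$ or $\ell\ge pN/4$.

The observable $\hat{\mathbf r}\cdot\mathbf J$ commutes with $\mathbf J^2$ and is smaller than $\ell$ in each sector. It has mean $pN/2$ and variance at most $N/4$. Chebyshev's inequality gives

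$$
\|\Psi_<\|^2\le\frac{4}{p^2N}.
$$

In the remaining sectors $pN/4\le\ell\le N$, so

$$
\varepsilon\le\frac{2}{\sqrt{pN}}+(|\theta|+|\xi|)\sqrt N .
$$

The squared norms $\|\cdot\|_k^2$ of these components sum to at most

$$
\big\langle\big(1+4M^2/(pN)\big)^k\big\rangle_{\rho_0}.
$$

This is bounded uniformly in $N$ by Hoeffding's inequality. Indeed, $\hat r_y=0$, so in the state $\rho_0$ the observable $M-\frac12$ is a sum of $N$ independent centered variables with values $\pm\frac12$. Consequently,

$$
\|(e^{-iHt}-e^{i\lambda B})\Psi\|\le Cn\big[N^{-1/2}+(|\theta|+|\xi|)N^{1/2}\big]. \tag{27}
$$

Finally, let

$$
\bar B=\langle J_x\rangle X+\langle J_z\rangle Z=\tfrac12pN\,\hat{\mathbf r}\cdot\boldsymbol\sigma .
$$

This operator acts on the bus alone. For every real $s$ we therefore have

$$
\|(B-\bar B)e^{is\bar B}\Psi\|\le\Delta J_x+\Delta J_z\le\sqrt N .
$$

Duhamel's formula gives

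$$
\|(e^{i\lambda B}-e^{i\lambda\bar B})\Psi\|\le|\lambda|\sqrt N\le2\pi n(|\theta|+|\xi|)\sqrt N .
$$

Since $\lambda\bar B=u\,\hat{\mathbf r}\cdot\boldsymbol\sigma/2$, this and (27) prove (13). ∎
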